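\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\om}{\omega}
\newcommand{\hb}{\hbar}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ta}{\tau_{\mathrm{alg}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Quantum K\"ahler forms, analytic hypersurfaces,\\
and the tunneling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

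\begin{abstract}
The best exponential rate at which quantum K\"ahler forms can approach a
given classical form is determined for an arbitrary compact polarized
manifold. The rate is positive exactly when the classical form is real
analytic. It measures how far a hypersurface built from the K\"ahler
potential can be continued analytically, and it is finite for all
K\"ahler--Einstein metrics of nonpositive scalar curvature. Karasev's
theta-form on the cylinder is shown to be asymptotically optimal, constant
included. The optimal rate equals his membrane area on flat tori and on
hyperbolic surfaces of small systole. On hyperbolic surfaces of large
systole it is strictly greater.
\end{abstract}

\section{Introduction}

A K\"ahler form on a complex manifold $X$ will be called {\it quantum\/} if
it comes from the reproducing kernel of a Hilbert space of holomorphic
sections:
\begin{equation}
\om=i\hb\,\pa\opa\ln K,\qquad K=\sum\nolimits_j|s_j|^2 .
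\label{1.1}
\end{equation}
Such a form carries an exact Wick product. A given classical form $\om_0$
is usually not of this kind and has to be corrected.

For the flat cylinder of circumference $2\pi$, Karasev
\cite[Theorem 7.1 and (7.13)]{K} found a quantum form whose kernel is a
theta-function, and which differs from $\om_0$ by a term of exponential
order $e^{-\pi^2/\hb}$. The torus is treated in \cite{KN}. He interpreted
this term as tunneling along the noncontractible cycle, and identified
$\pi^2$ with the area of a membrane attached to the shortest closed geodesic.
He also proposed that the effect is common to all K\"ahler manifolds that
are not simply connected.

The kernel in \eqref{1.1}, however, is a matter of choice. So one can ask
how much of the correction survives when {\it all\/} kernels are allowed.

On a compact manifold, with $\hb=1/k$, this is the problem of the best rate
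in Tian's approximation theorem \cite{T}. Donaldson \cite{Do} obtained
$O(k^{-\infty})$ for smooth forms. Headrick and Nassar \cite{HN} observed
exponential rates numerically for Calabi--Yau metrics. For analytic forms
the Bergman kernel and the Toeplitz calculus are known up to $O(e^{-ck})$
with an unspecified $c>0$, by Rouby--Sj\"ostrand--V\~u Ng\d{o}c \cite{RSV},
Deleporte \cite{De} and Charles \cite{Ch}; Berman \cite{Bm} had treated
hyperbolic surfaces. Sun \cite{S1,S2} wrote the Bergman density of abelian
varieties and ball quotients as a sum over geodesic loops, whose leading
correction has the membrane exponent. These results concern particular
kernels. We know of no earlier determination of the optimal rate.

Define the {\it tunneling exponent\/} $\tau$ as the supremum of those $t$
for which
\begin{equation}
\|\om_k-\om_0\|=O(e^{-tk})
\label{1.2}
\end{equation}
can be achieved by quantum forms whose coherent states separate points
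uniformly. If a positive reproducing measure is also required, we get an
exponent $\tau_+$. If all Hermitian kernels that are positive on the
diagonal are allowed, we get $\ta$. Thus $\tau_+\le\tau\le\ta$. The precise
definitions are in Section~2.

Our main result, Theorem~\ref{main}, computes $\tau$ and $\ta$. If $F$ is a
potential of $\om_0$, then the equation
\begin{equation}
v\,e^{F(x,\overline y)}=1
\label{1.3}
\end{equation}
defines the germ of a hypersurface in a line bundle over
$X\times\overline X$. The number $\ta$ is the supremum of those $t$ for
which this germ continues to a closed hypersurface in a pseudoconvex tube of
radius greater than $e^t$ over the diagonal, without returning to the
diagonal. For $\tau$, the tube must also contain the closed unit disc
bundle, and the hypersurface must stay outside that bundle away from the
diagonal.

This is a theorem of Bernstein--Walsh type; see \cite{Le} for the classical
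theory and \cite{CLW} for varying weights in the plane. The usual proof of
such theorems sums the differences of successive approximants. That is not
available here, because the target $e^{kF}$ changes with $k$. Instead, in
Section~3 we regard the kernels of all levels as the power sums of a single
zeta-function. (Recovering a variety from power sums is an old device; see,
for instance, \cite{HL}.)

It follows that each of the three exponents is positive if and only if
$\om_0$ is real analytic. The ``if'' part is a consequence of \cite{De,Ch};
our contribution is the converse. It also follows that tunneling is not
governed by the fundamental group. The correction cannot be avoided for a
Ricci-flat K3 surface, while the Fubini--Study form of a plane cubic needs
no correction.

In Section~5 we return to the cylinder. We prove that the least possible
relative deviation of a quantum form from $\om_0$ is
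\begin{equation}
\frac{4\pi^2}{\hb}\,e^{-\pi^2/\hb}\,\big(1+o(1)\big),
\label{1.4}
\end{equation}
and that Karasev's form attains it. On flat tori all three exponents equal
the membrane area $A$.

It is natural to expect $\tau=A$ for hyperbolic surfaces as well. In
Section~6 we prove this when the systole $\ell$ is at most $1$ and disprove
it when $\ell\ge4$. For large $\ell$ we have $\tau\ge2A-O(\ln\ell)$, and
even $\tau_+>A$.

\section{Quantum forms and their exponents}

Let $X$ be a compact connected complex manifold of dimension $n\ge1$. Let
$L$ be a holomorphic line bundle with a smooth Hermitian metric, locally
$e^{-F}$, such that $\om_0=i\pa\opa F$ is K\"ahler. Put $H_k=H^0(X,L^k)$.
(Antiholomorphic sections are used in \cite{K}; this makes no difference.)

Consider the complexification $Y=X\times\overline X$, its diagonal $\Delta$,
the bundle $L^\#=L\boxtimes\overline L$ with the product metric $|\cdot|$,
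and the spaces of kernels
$$
\cS_k=H^0\big(Y,(L^\#)^k\big)=H_k\otimes\overline{H_k}.
$$
By $\|\cdot\|_Y$ and $\|\cdot\|_\Delta$ we denote supremum norms, and by
$\nabla^2$ the Laplacian. The letters $C,c$ stand for positive constants
independent of $k$.

The local functions $e^F$ define a section $E$ of $L^\#$ over $\Delta$, with
$|E|=1$. The form $\om_0$ is real analytic if and only if $E$ extends
holomorphically to a neighborhood of $\Delta$. In that case $-2\ln|E|$ is
Calabi's diastasis \cite{Ca}, and near $\Delta$
\begin{equation}
|E(x,y)|\le e^{-c\,d(x,y)^2},
\label{2.1}
\end{equation}
where $d$ is the Riemannian distance.

\begin{definition}\rm
Let $P\in\cS_k$, and let the function $p=P/E^k$ on $\Delta$ be positive. We
call
$$
\om_P=\om_0+\frac ik\,\pa\opa\ln p
$$
an {\it algebraic form\/} of level $k$. It is {\it quantum\/} if $P$ is
positive definite, that is, if $P$ is the reproducing kernel of a scalar
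product on $H_k$. A positive measure $dm$ is {\it reproducing\/} if this
scalar product equals $(k/2\pi)^n\int(s,s')\,p^{-1}dm$.

A sequence of quantum forms is {\it separating\/} if the probability
functions $|P_k(x,y)|^2/p_k(x)p_k(y)$ are exponentially small in $k$ on each
compact subset of $Y\setminus\Delta$.
\end{definition}

The last condition is a uniform version of assumption (2.9) in \cite{K}.

\begin{definition}\rm
The exponent $\ta$ is the supremum of those $t>0$ for which \eqref{1.2}
holds in the uniform norm, with algebraic forms $\om_k$ of all large levels
$k$. The exponent $\tau$ is defined in the same way with separating
sequences of quantum forms. The exponent $\tau_+$ is defined with separating
sequences that have positive reproducing measures. An empty supremum is zero.
\end{definition}

We need three preliminary facts. The first is a standard Bernstein--Walsh
inequality.

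\begin{lemma}\label{BW}
There is $M$ such that $\|Q\|_Y\le e^{Mk}\|Q\|_\Delta$ for all $k\ge1$ and
$Q\in\cS_k$. For every $\eta>0$ there is a neighborhood of $\Delta$ on which
all these $Q$ satisfy $|Q|\le e^{\eta k}\|Q\|_\Delta$.
\end{lemma}

\begin{proof}
Near a point of $\Delta$ choose coordinates in which $\Delta=\bR^{2n}$.
Suppose $f$ is holomorphic in a polydisc centered at this point, with
$|f|\le B$ there and $|f|\le b\le B$ at the real points. The two-constants
theorem, applied to one variable after another, gives
\begin{equation}
|f|\le b^{\vartheta}B^{1-\vartheta}.
\label{2.2}
\end{equation}
Here $\vartheta$ is a product of harmonic measures. It is continuous,
positive, and equal to $1$ at the real points.

Hence $|Q|\le C^k\|Q\|_\Delta^{\vartheta_0}\|Q\|_Y^{1-\vartheta_0}$ on some
open set, with $\vartheta_0>0$. The three-circles theorem, applied along
finite chains of balls, extends this to all of $Y$ with other constants $C$
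and $\vartheta_0$. This gives the first claim.

For the second, take a polydisc on which the norm of a frame of $L^\#$ lies
between $e^{-\eta/4}$ and $e^{\eta/4}$. Then use \eqref{2.2} on the set
where $(1-\vartheta)M<\eta/2$.
\end{proof}

The second fact allows us to replace \eqref{1.2} by the condition
\begin{equation}
\|P_k-E^k\|_\Delta=O(e^{-tk}).
\label{2.3}
\end{equation}

\begin{lemma}\label{pot}
Let $0<t'<t$.

{\rm(a)} If the forms $\om_{P_k}$ satisfy \eqref{1.2}, then after
multiplication by positive constants the $P_k$ satisfy \eqref{2.3} with $t'$
in place of $t$.

{\rm(b)} Let $\om_0$ be analytic, and let Hermitian kernels $P_k$ satisfy
\eqref{2.3}. Then $P_k-E^k=O(e^{-t'k})$ on a neighborhood of $\Delta$, and
$\om_{P_k}-\om_0=O(e^{-t'k})$ with all derivatives.
\end{lemma}

\begin{proof}
(a) Normalize $\ln p$ to have mean zero. The Green function of $X$ is
integrable, so
\begin{equation}
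\sup|\ln p|\le C\sup|\nabla^2\ln p|\le Ck\,\|\om_P-\om_0\|.
\label{2.4}
\end{equation}
(b) By Lemma~\ref{BW}, the holomorphic functions $P_k/E^k-1$ are bounded by
$C^k$ near $\Delta$. By \eqref{2.2} they are $O(e^{-t'k})$ on a smaller
neighborhood. Now use \eqref{2.1} and Cauchy's estimates.
\end{proof}

The third fact is a test for positivity, in the spirit of Catlin and
D'Angelo \cite{CD}.

\begin{lemma}\label{pos}
Let $\om_0$ be analytic. Suppose that Hermitian kernels $P_k$ satisfy
\eqref{2.3} with some $t>0$ and are exponentially small on compact subsets
of $Y\setminus\Delta$. Then the operator $B_k$ on $H_k$ with $L^2$ integral
kernel $(k/2\pi)^nP_k$ equals $I+O(1/k)$. So for large $k$ the $\om_{P_k}$
form a separating sequence of quantum forms.
\end{lemma}

\begin{proof}
By \cite{RSV,De}, the Bergman kernel equals
$(k/2\pi)^nE^k(1+O(1/k))+O(e^{-ck})$ near $\Delta$ and is exponentially
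small elsewhere. By Lemma~\ref{pot}(b) and \eqref{2.1}, the kernel of
$B_k-I$ is therefore $O(k^{n-1}e^{-ck\,d(x,y)^2})+O(e^{-ck})$. Apply Schur's
test.
\end{proof}

\section{Zeta-function of a sequence of kernels}

In this section $\om_0$ is only assumed smooth. Let $N$ be the total space
of the bundle dual to $L^\#$. We regard each $Q\in\cS_k$ as a function
$Q(v)$ on $N$, homogeneous of degree $k$ along the fibers. Denote by $G$ the
set of those $v$ over $\Delta$ for which $E(v)=1$. If $\om_0$ is analytic,
the same equation defines the germ $G^\#$ of a smooth hypersurface along
$G$. This is the germ \eqref{1.3}, and $|v|=1/|E|$ on it.

Suppose that $P_k\in\cS_k$ satisfy \eqref{2.3} with $t>0$. Put $P_k=0$ for
the finitely many levels where no kernel is given. Define the
{\it zeta-function\/}
\begin{equation}
Z=\exp\Big\{-\sum_{k\ge1}\frac{P_k}{k}\Big\}=1+\sum_{m\ge1}Z_m .
\label{3.1}
\end{equation}
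The term $Z_m$ of degree $m$ is a polynomial in $P_1,\dots,P_m$, so
$Z_m\in\cS_m$. On a fiber over $\Delta$ take $E(v)$ as the coordinate $v$.
Then
\begin{equation}
Z=(1-v)\exp\Big\{-\sum_{k\ge1}\frac{p_k-1}{k}\,v^k\Big\},
\label{3.2}
\end{equation}
and by \eqref{2.3} the last series converges for $|v|<e^t$. Thus the
singularity at $v=1$ has turned into a simple zero. Cauchy's estimates give
\begin{equation}
\|Z_m\|_\Delta=O(e^{-t'm})\qquad\text{for every }t'<t .
\label{3.3}
\end{equation}

Now fix $0<t'<t$. By \eqref{3.3} and Lemma~\ref{BW}, there is a neighborhood
$W$ of $\Delta$ over which $Z$ is holomorphic in discs of a fixed radius
greater than $e^{t'}$. Shrink $W$ and apply Rouch\'e's theorem and the
implicit function theorem. We find that over each point of $W$ the function
$Z$ has exactly one zero with $|v|<e^{t'}$, and that this zero depends
holomorphically on the point. Its reciprocal is a holomorphic extension of
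$E$. Together with Lemma~\ref{pot}(a), this proves the first part of the
following statement.

\begin{theorem}\label{conv}
{\rm(a)} If $\ta>0$, then $\om_0$ is real analytic.

{\rm(b)} $\ta=\infty$ if and only if $E$ extends to a holomorphic section of
$L^\#$ over all of $Y$.
\end{theorem}

\begin{proof}[Proof of {\rm(b)}]
If $E$ extends, take $P_k=E^k$.

Conversely, let $\ta=\infty$. At each level choose a form whose distance
from $\om_0$ is within $e^{-k^2}$ of the infimum. By \eqref{2.4} we obtain
one sequence satisfying \eqref{2.3} for every $t$. By Lemma~\ref{BW}, $Z$ is
then holomorphic on all of $N$, and
\begin{equation}
\|P_k^2-P_{2k}\|_Y^{1/k}\to0 .
\label{3.4}
\end{equation}

Fix a fiber and a linear coordinate on it. Let $e_1,e_2,\dots$ be the
reciprocals of the zeros of $Z$, with multiplicities and in order of
decreasing modulus. If no zero has modulus $R$, then the logarithmic
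derivative of \eqref{3.1} gives
$$
P_k=\sum_{|e_j|>1/R}e_j^k+O(R^{-k}).
$$
Suppose there are at least two zeros, and take $R>1/|e_2|$. Then
$$
P_k^2-P_{2k}=2\sum_{i<j}(e_ie_j)^k+O\big((|e_1|/R)^k\big),
$$
where the sum is finite. Its generating function has a pole at $1/(e_1e_2)$
and none nearer to the origin. So the upper limit of
$|P_k^2-P_{2k}|^{1/k}$ is $|e_1e_2|>0$, contrary to \eqref{3.4}.

Thus each fiber contains at most one zero, and it is simple. Put $E=e_1$
where the zero exists and $E=0$ elsewhere. By Hurwitz's theorem this section
is continuous, and it is holomorphic where it does not vanish. By Rad\'o's
theorem it is holomorphic on $Y$.
\end{proof}

\begin{corollary}\label{KE}
If $\operatorname{Ric}\om_0=\lambda\om_0$ with $\lambda\le0$, then
$\ta<\infty$. That is, there is $C$ such that, for infinitely many $k$, all
algebraic forms of level $k$ lie at distance at least $e^{-Ck}$ from $\om_0$.
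\end{corollary}

\begin{proof}
We use the volume argument by which Hulin \cite{Hu} excluded isometric
projective embeddings. It does not need $E$ to be positive definite.

Suppose $E$ extends to $Y$. Fix $y\in X$, with coordinates and a frame near
it. The functions $w_j(x)=\pa\ln E(x,y)/\pa\overline y_j$ are rational on
$X$, and they are holomorphic on the connected set $U=\{x:E(x,y)\ne0\}$.

Near $y$ the Einstein equation reads
$\det F_{i\overline j}=|f|^2e^{-\lambda F}$, with $f$ holomorphic and
nonvanishing. Polarization gives
$\det(\pa w_j/\pa x_i)=f(x)\overline{f(y)}e^{-\lambda F(x,\overline y)}$.
Hence
$$
w^*(\text{Euclidean volume})=C\,|E(x,y)|^{-2\lambda}\,\om_0^n
$$
near $y$, and by analyticity on all of $U$. The right-hand side has finite
integral. But $w$ is a dominant rational map to $\bC^n$, so its image has
infinite volume.
\end{proof}

\section{Tunneling exponent and analytic\\ hypersurfaces}

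A function $\psi$ on $Y$ will be called a {\it weight\/} if $\ln|v|+\psi$ is
plurisubharmonic on $N$. Constants are weights, and so is $m^{-1}\ln|Q|$ for
$Q\in\cS_m$. The {\it tube\/} of a weight is
$$
D_\psi=\{v\in N:\ \ln|v|+\psi<0\}.
$$

\begin{definition}\label{acc}\rm
Let $\om_0$ be analytic. A number $t>0$ is {\it accessible\/} if there are a
continuous weight $\psi$ with $\psi<-t$ on $\Delta$, and a closed analytic
hypersurface $\Sigma\subset D_\psi$, such that
\begin{description}
\item[(i)] $\Sigma$ does not meet the zero section;
\item[(ii)] the part of $\Sigma$ over $\Delta$ is $G$, and $\Sigma=G^\#$
near $G$.
\end{description}
It is {\it strictly accessible\/} if, in addition, one can have
\begin{description}
\item[(iii)] $\psi<0$ on $Y$, and $|v|>1$ on $\Sigma\setminus G$.
\end{description}
\end{definition}

The hypersurface may have many sheets over $Y$ and may be branched.

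\begin{theorem}\label{main}
If $\om_0$ is not real analytic, then $\tau_+=\tau=\ta=0$. If $\om_0$ is
real analytic, then $\tau_+>0$ and
\begin{equation}
\ta=\sup\{t\ \text{accessible}\},\qquad
\tau=\sup\{t\ \text{strictly accessible}\}.
\label{4.1}
\end{equation}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{conv}(a). Let $\om_0$ be analytic.

{\it From kernels to a hypersurface.} Let $P_k$ satisfy \eqref{2.3}, and let
$0<t'<t''<t$. By \eqref{3.3}, $\|Z_m\|_\Delta\le Ce^{-t''m}$. Let $\psi_0$
be the upper semicontinuous regularization of
$$
\max\Big\{-t'',\ \sup_{m\ge1}\frac1m\ln\frac{|Z_m|}{C}\Big\}.
$$
By Lemma~\ref{BW} this is a bounded weight, equal to $-t''$ on $\Delta$.
Since $|Z_m|\le Ce^{m\psi_0}$, the function $Z$ is holomorphic in
$D_{\psi_0}$.

The curvature of $L^\#$ is a K\"ahler form, so $\psi_0$ is a decreasing
limit of smooth weights \cite{BK}. By compactness one of them, $\psi$,
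satisfies $\psi<-t'$ on $\Delta$. We have
$D_\psi\subset D_{\psi_0}\subset\{|v|<e^{t''}\}$. Therefore, by \eqref{3.2},
the zero set $\Sigma$ of $Z$ in $D_\psi$ satisfies (i) and (ii). So $t'$ is
accessible.

Now let the sequence be separating. Take the neighborhood $W$ of Section~3
so small that \eqref{2.1} holds on it. Over $W$ the only zeros of $Z$ with
$|v|<e^{t'}$ lie on $G^\#$, and $|v|>1$ on $G^\#\setminus G$. Over
$Y\setminus W$ we have $|P_k|=O(e^{-ck})$. There the series in the exponent
of \eqref{3.1} converges for $|v|<e^c$, so $Z$ is holomorphic and has no
zeros in these discs.

Thus $Z$ has no zeros with $|v|\le1$ outside $G$. Moreover, Cauchy's
estimates give $\|Z_m\|_Y=O(e^{-\ve m})$ for some $\ve\in(0,t'')$. Enlarging
$C$, we get $\psi_0\le-\ve$, and we can choose $\psi<0$. So $t'$ is strictly
accessible. By Lemma~\ref{pot}(a), this proves ``$\le$'' in both formulas
\eqref{4.1}.

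{\it From a hypersurface to kernels.} Let $t,\psi,\Sigma$ be as in
Definition~\ref{acc}. Choose $\eta>0$ with $\psi+3\eta<-t$ on $\Delta$. In
the strict case require also $\psi+3\eta<0$ on $Y$.

By (i), $\Sigma$ meets each fiber of $D_\psi$ in a discrete set. So $Y$ has
a finite cover by small balls $U_\alpha$, with radii $r_\alpha$ in the
fibers, such that over $U_\alpha$
$$
-2\eta<\ln r_\alpha+\psi<-\eta,\qquad
\Sigma\cap\{|v|=r_\alpha\}=\varnothing .
$$
Then $\Sigma\cap\{|v|<r_\alpha\}$ is a finite branched covering of
$U_\alpha$, possibly empty. The sums over its sheets, counted with
multiplicities,
\begin{equation}
Q_k^\alpha=\sum_{v\in\Sigma,\ |v|<r_\alpha}v^{-k},
\label{4.2}
\end{equation}
are holomorphic sections of $(L^\#)^k$ over $U_\alpha$. By (ii) we can
choose the cover so that $Q^\alpha_k=E^k$ whenever $U_\alpha$ meets $\Delta$.

The difference $Q^\alpha_k-Q^\beta_k$ involves a bounded number of sheets,
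all with $|v|>e^{-\psi-2\eta}$. So it is $O(e^{k(\psi+2\eta)})$. Let
$\chi_\alpha$ be a partition of unity, and put
$Q_k=\sum\chi_\alpha Q_k^\alpha$. Then $Q_k-Q_k^\alpha$ and $\opa Q_k$ obey
the same bound.

Fix $k_0$ such that $(L^\#)^{k_0}\otimes K_Y^{-1}$ has positive curvature,
where $K_Y$ is the canonical bundle. For $k\ge k_0$ apply the
H\"ormander--Demailly estimate \cite{Dm} with the factor
$e^{-2(k-k_0)\psi}$. Since $\psi$ is bounded, it gives a solution of
$\opa u_k=\opa Q_k$ with
$$
\int_Y|u_k|^2e^{-2k\psi}\le C\int_Y|\opa Q_k|^2e^{-2k\psi}\le Ce^{4\eta k}.
$$
Put $P_k=Q_k-u_k\in\cS_k$. The section $P_k-Q_k^\alpha$ is holomorphic.
Apply the mean value inequality to it on balls of a small fixed radius, on
which $\psi$ and the metric of $L^\#$ are almost constant. We obtain
\begin{equation}
|P_k-Q_k^\alpha|\le Ce^{k(\psi+3\eta)}
\qquad\text{on }\operatorname{supp}\chi_\alpha .
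\label{4.3}
\end{equation}
In particular \eqref{2.3} holds. In the strict case, (iii), \eqref{4.2} and
\eqref{4.3} also show that $P_k$ is exponentially small on compact subsets
of $Y\setminus\Delta$. Both properties persist when $P_k$ is replaced by its
Hermitian part. Lemmas~\ref{pot}(b) and~\ref{pos} now give $\ta\ge t$ and,
in the strict case, $\tau\ge t$.

{\it The measure.} By \eqref{2.1}, for small $c>0$ the part of $G^\#$ with
$|v|<e^c$ is closed in the tube of the weight $\psi=-c$. So small numbers
are strictly accessible, and we obtain kernels $P_k$ and operators $B_k$ as
in Lemma~\ref{pos}.

The $B_k$ form a covariant analytic Toeplitz operator with symbol $1$. We
use two published results. An operator of this class with nonvanishing
principal symbol has an inverse in the class, up to $O(e^{-ck})$
\cite[Introduction, second theorem]{De}. Every operator of the class equals
$T_k(\sigma_k)+O(e^{-ck})$, where $T_k$ is the Toeplitz map and $\sigma_k$
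is a partial sum of an analytic symbol \cite[Theorem~1.1]{Ch}. Hence
$$
T_k(\sigma_k)=B_k^{-1}+O(e^{-ck}).
$$
Since $B_k=I+O(1/k)$ is self-adjoint, we may take $\sigma_k$ real, and
$\sigma_k=1+O(1/k)$.

The scalar product $(k/2\pi)^n\int(s,s')\,\sigma_k\,\om_0^n/n!$ then has a
reproducing kernel $P_k'=P_k+O(e^{-c'k})$ on $Y$. The positive measure
$p_k'\sigma_k\,\om_0^n/n!$ is reproducing for it. By Lemma~\ref{pot}(b),
$\tau_+>0$.
\end{proof}

\begin{corollary}
$\tau=\infty$ if and only if $E$ extends to $Y$ with $|E|<1$ outside
$\Delta$. In this case $\om_0$ is itself a quantum form of every large
level. Thus either no correction is needed, or every separating sequence
deviates from $\om_0$ by at least $e^{-Ck}$ for infinitely many $k$.
\end{corollary}

\begin{proof}
If $\tau=\infty$, then $E$ extends by Theorem~\ref{conv}. Take a separating
sequence satisfying \eqref{2.3} with $t>M$. By Lemma~\ref{BW},
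$\|P_k-E^k\|_Y\to0$, so $|E|<1$ outside $\Delta$. Conversely, for such $E$
Lemma~\ref{pos} applies to $P_k=E^k$. (This last step is the theorem of
\cite{CD}.)
\end{proof}

\begin{example}
Every projective submanifold with its Fubini--Study form has $\tau=\infty$,
whatever its fundamental group. A quartic K3 surface with its Ricci-flat
form is simply connected. This form is analytic by elliptic regularity, so
$0<\tau_+\le\tau\le\ta<\infty$ by Theorem~\ref{main} and Corollary~\ref{KE}.
\end{example}

\begin{example}\label{conic}
Positivity of the measure is a further constraint. On the sphere take
$L=\mathcal O(2)$ and
$$
E(z,w)=1+\tfrac1{10}\,z\overline w+z^2\overline w^{\,2}.
$$
This is the Fubini--Study form of a conic, so $\tau=\infty$. We show that
$\tau_+<\infty$, and that $\om_0$ has no positive reproducing measure at any
large level. By Lemmas~\ref{BW} and~\ref{pot}(a), it suffices to rule out
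positive reproducing measures, for large $k$, when
$\|P_k-E^k\|_Y=O(2^{-k})$.

Suppose the scalar product is $\int(s,s')\,d\mu$ with $\mu\ge0$. Since
$\int p_k\,d\mu=\dim H_k$, the mass of $\mu$ is $O(k)$. Let
$e=P_k(\cdot,1)$, taken in a unit frame at the point $1$. A direct
computation gives
$$
|E(z,1)|^2\le\frac1{2.1}<0.7^2\quad\text{on the circle }\Re z=0,
\qquad |E(-1,1)|=\frac{19}{21}.
$$
Choose a cutoff $0\le\chi\le1$ with $\chi(-1)=1$ and $\chi(1)=0$, such that
$d\chi$ is supported where $|E(\cdot,1)|<0.7$. H\"ormander's estimate and
the Cauchy--Pompeiu formula on small discs give a holomorphic section
$s=\chi e-u$ with $\sup|u|=O(0.72^k)$.

By the reproducing property, $|\langle s,e\rangle|=|s(1)|=O(0.72^k)$. Hence
$\int\chi|e|^2d\mu=O(k\,0.72^k)$, and so $\|s\|^2=O(k\,0.72^k)$. But
$$
\|s\|^2\ge|s(-1)|^2/p_k(-1)\sim(19/21)^{2k},
$$
and $(19/21)^2>0.81$. This is a contradiction.
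\end{example}

\section{Flat cylinder and flat tori}

Let $X=\bC/2\pi i\bZ$, $z=x+iy$, $\om_0=dx\wedge dy$ and $F=x^2$. Here
$\hb>0$ is arbitrary. A quantum form is any form \eqref{1.1} in which the
$s_j$ are holomorphic functions on $X$, the series converges locally
uniformly, and $K>0$. We have
\begin{equation}
\frac{\om}{\om_0}-1=\frac\hb2\,\nabla^2u,\qquad u=\ln K-\frac{x^2}{\hb}.
\label{5.1}
\end{equation}
For the kernel $K=\sum_{j\in\bZ}e^{-\hb j^2+j(2x-\hb)}$ of \cite{K}, the
Jacobi transformation gives
$$
u=\mathrm{const}-x+\ln\Big(1+2\sum_{j\ge1}e^{-\pi^2j^2/\hb}
\cos\frac{\pi j(2x-\hb)}{\hb}\Big).
$$
So for this kernel $\sup|\om/\om_0-1|$ has the asymptotics \eqref{1.4}.

\begin{theorem}
The infimum of $\sup_X|\om/\om_0-1|$ over all quantum forms on the cylinder
is $4\pi^2\hb^{-1}e^{-\pi^2/\hb}(1+o(1))$ as $\hb\to0$.
\end{theorem}

\begin{proof}
Fix $\kappa<1$ and put $D=8\kappa\pi^2\hb^{-2}e^{-\pi^2/\hb}$. By
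\eqref{5.1} it suffices to show that $|\nabla^2u|\le D$ is impossible for
small $\hb$.

Assume this bound. There is a solution of $\nabla^2u_1=\nabla^2u$ with
$$
|u_1|\le\lambda(x):=CD(1+x^2),\qquad|\nabla u_1|\le CD(1+|x|).
$$
To get it, integrate the $y$-average of $\nabla^2u$ twice in $x$, and
convolve the rest with the exponentially decaying part of the Green
function. The harmonic function $u-u_1$ equals $2ax+2\Re h$, with $a\in\bR$
and $h$ holomorphic on $X$. Expanding $s_je^{-h}$ in Fourier series, we see
that the $y$-average of $e^{u_1}$ is
$$
w(x)=\sum_{j\in\bZ}c_j\,e^{2(j-a)x-x^2/\hb},\qquad c_j\ge0 .
$$
Also $w''$ is the average of $e^{u_1}(\nabla^2u_1+|\nabla u_1|^2)$. Therefore
\begin{equation}
|w-1|\le\lambda e^\lambda,\quad|w'|\le CD(1+|x|)e^\lambda,\quad
|w''|\le D(1+C\lambda)e^\lambda .
\label{5.2}
\end{equation}

Put $\beta=D^{3/4}$, $\alpha=\beta+1/\hb$, $\varphi=e^{-\beta x^2}$,
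$J=\int\varphi=\sqrt{\pi/\beta}$ and $f=\varphi w$. Since $D/\beta\to0$, we
have $\int f=J(1+o(1))$. The function $f$ is a combination of the translates
of $e^{-\alpha x^2}$ by the numbers $(j-a)/\alpha$. So its periodization
depends on the $c_j$ only through $\int f$:
$$
\Phi(x):=\sum_{l\in\bZ}f\Big(x+\frac l\alpha\Big)
=\alpha\Big(\int f\Big)\sum_{j\in\bZ}e^{-\pi^2\alpha j^2}
\cos2\pi j(\alpha x+a).
$$
At $x_0=-a/\alpha$ and $x_1=x_0+1/(2\alpha)$ this gives
\begin{equation}
\Phi''(x_1)-\Phi''(x_0)\ge16\pi^2\alpha^3e^{-\pi^2\alpha}J\,(1+o(1)).
\label{5.3}
\end{equation}

On the other hand, $f''=\varphi w''+R$ with $R=2\varphi'w'+\varphi''w$. By
\eqref{5.2}, the sum of $\varphi|w''|$ over either of the lattices
$x_i+\bZ/\alpha$ is at most $D\alpha J(1+o(1))$. The sums of $R$ over the
two lattices differ by at most
$$
\int|R'|=\int|2\varphi'w''+3\varphi''w'+\varphi'''w|=O(D+\beta)=o(DJ).
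$$
So the left-hand side of \eqref{5.3} is at most $2D\alpha J(1+o(1))$. It
follows that $D\ge8\pi^2\hb^{-2}e^{-\pi^2/\hb}(1+o(1))$, contrary to
$\kappa<1$.
\end{proof}

Now let $X=\wt X/\Gamma$ be either a polarized flat torus, or a compact
hyperbolic surface of curvature $-1$ with $L$ its canonical bundle. Then $E$
is defined for all pairs of points of $\wt X$, and
$|E(x,y)|=e^{-g(d(x,y))}$, where respectively
$$
g(d)=d^2/4,\qquad g(d)=2\ln\cosh(d/2).
$$
Let $\ell$ be the length of the shortest closed geodesic. We call
$A=g(\ell)$ the {\it membrane area}. In the flat case with $\ell=2\pi$ it is
the number $\pi^2$ of \cite{K}.

The scalar product $c_k\int(s,s')\,\om_0^n/n!$, with $c_k=(k/2\pi)^n$ and
$c_k=(2k-1)/4\pi$ respectively, has for large $k$ the reproducing kernel
\begin{equation}
K_k(x,y)=\sum_{\gamma\in\Gamma}E^k(x,\gamma y).
\label{5.4}
\end{equation}
This is the classical Poincar\'e series; see \cite{S1,S2}. The sequence is
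separating and satisfies \eqref{2.3} with $t=A$. Hence
\begin{equation}
\tau_+\ge A .
\label{5.5}
\end{equation}

\begin{theorem}
On a polarized flat torus $\tau_+=\tau=\ta=A$. Moreover, for every $k\ge1$,
every algebraic form of level $k$ satisfies
$\|\om-\om_0\|\ge ck^{-1}e^{-Ak}$.
\end{theorem}

\begin{proof}
Take $F=|z|^2$ on $\bC^n$, so that $A=|\gamma|^2/2$ for a shortest nonzero
lattice vector $\gamma$. Sections of $L^k$ obey
$s(z+\gamma)=\chi\,e^{k(\overline\gamma z+|\gamma|^2/2)}s(z)$ with
$|\chi|=1$. Write $P=e^{kz\overline w}\,\wt p(z,\overline w)$. Then
$$
\wt p(z+\gamma,\overline z)
=\chi\,e^{Ak}\,e^{k(\overline\gamma z-\gamma\overline z)}\,p(z).
$$
The mean of $\wt p(z+a,\overline z+\overline b)$ over the torus is entire in
$(a,\overline b)$. It is constant for $a=b$, hence constant. So the Fourier
coefficient of $p$ at the nontrivial character
$e^{k(\overline\gamma z-\gamma\overline z)}$ has modulus exactly $e^{-Ak}$
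times the mean of $p$. Now use \eqref{2.4} and \eqref{5.5}.
\end{proof}

\section{Hyperbolic surfaces and membranes}

In the terms of Theorem~\ref{main}, the membrane area is what one gets from
constant weights. The continuation of $G^\#$ is parametrized by
\begin{equation}
(x,y)\mapsto v=1/E(x,y),\qquad x,y\in\wt X,
\label{6.1}
\end{equation}
and it first returns to the diagonal at $|v|=e^A$. A nonconstant weight may
cut this return off from $G$. Whether it can do so depends on $\ell$.

\begin{theorem}
Let $X$ be a compact hyperbolic surface, let $L$ be its canonical bundle,
and let $A=2\ln\cosh(\ell/2)$. Then $A\le\tau_+\le\tau\le\ta<\infty$, and

{\rm(a)} if $\ell\le1$, then $\tau_+=\tau=A$;

{\rm(b)} if $\ell\ge4$, then $\tau>A$; moreover $\tau\ge2A-O(\ln\ell)$ as
$\ell\to\infty$;

{\rm(c)} if $\ell\ge300$, then $\tau_+\ge A+1$.
\end{theorem}

The first inequalities are \eqref{5.5} and Corollary~\ref{KE}. For the rest
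we often represent $\wt X$ as the strip $|\Im w|<\pi/2$ with the metric
$|dw|/\cos\Im w$. There $E(w,w')=\cos^{-2}\big((w-\overline{w'})/2i\big)$,
up to a constant factor. Any given $\gamma\ne1$ can be taken to be a real
translation.

\begin{proof}[Proof of {\rm(a)}]
Put $b=\ell/2\le1/2$, and let $w\mapsto w+2b$ belong to $\Gamma$. Suppose
some $t>A$ is strictly accessible, with data $\psi,\Sigma$. Since $A<b^2$,
we may decrease $t$ so that $t<b^2$.

Consider the holomorphic curve in $Y$
$$
\zeta=s+iu\ \mapsto\ (w,w')=(-u+is,\ u+is),\qquad
|s|\le\pi/6,\quad0\le u\le b .
$$
Both horizontal sides of this rectangle are mapped into $\Delta$. On the
lift \eqref{6.1} of the curve,
$$
\ln|v|=2\ln|\cos\zeta|-2\ln\cos s,\qquad
\nabla^2\ln|v|=2/\cos^2s\le8/3,
$$
where $\nabla^2$ is the Euclidean Laplacian in $\zeta$. So the function
$f=\psi+t$ satisfies $\nabla^2f\ge-8/3$ on the rectangle. It is negative on
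the horizontal sides and less than $b^2$ everywhere.

By the maximum principle, $f\le\frac43u(b-u)+b^2H$, where $H$ is the
harmonic measure of the vertical sides. On the line $s=0$,
$$
H=\frac4\pi\sum_{j\ge1\ \mathrm{odd}}
\frac{\sin(j\pi u/b)}{j\cosh(j\pi^2/6b)}
\le\frac{4(b-u)}b\sum_{j\ge1\ \mathrm{odd}}2e^{-j\pi^2/3}
\le0.3\,\frac{b-u}b .
$$
Since $\tanh r\ge0.92\,r$ on $[0,1/2]$, on this line we get
$$
f\le(b-u)\big(\tfrac43u+0.3b\big)\le0.92\,(b^2-u^2)
\le2\int_u^b\tanh r\,dr=A-\ln|v| .
$$
Thus $\ln|v|+\psi\le A-t<0$, and the whole lifted segment $s=0$ lies in
$D_\psi$. The lifted curve lies in $\Sigma$ near $\zeta=0$. By analytic
continuation $\Sigma$ contains its point at $\zeta=ib$. This point lies over
$\Delta$ and has $|v|=e^A>1$, contrary to (ii).
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Put $\theta(d)=\arccos\big(1/\cosh(d/2)\big)$, so that $g=-2\ln\cos\theta$.
The function $\theta(d(x,y))$ is the familiar Grauert tube radius. It is
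plurisubharmonic when $y$ carries the conjugate complex structure. Indeed,
in any upper half-plane model the pluriharmonic function
$\arg\big((x-\overline y)/i\big)$ has cosine
$$
\frac{\Im x+\Im y}{|x-\overline y|}\ge\frac1{\cosh(d(x,y)/2)},
$$
with equality when $\Im x=\Im y$. So $\theta(d(x,y))$ is the maximum of the
moduli of these functions over all models.

Put $\nu=A/\theta(\ell)$ and $\phi(d)=\nu\theta(d)-g(d)$. As a function of
$\theta$, $\phi$ is strictly concave, and it vanishes at $d=0$ and $d=\ell$.
So it is negative for $d>\ell$, and $\phi\le A$ everywhere. Since
$\phi=\nu\theta+\ln|E|$, the locally finite maximum
$$
V(x,y)=\max\Big\{0,\ \max_{\gamma\in\Gamma}\phi\big(d(x,\gamma y)\big)\Big\}
$$
is a continuous weight on $Y$. It satisfies $V\le A$, and $V=0$ on $\Delta$.

For $0<\rho<\ell$ put $t(\rho)=g(\ell-\rho)+\phi(\rho)$. Then $t(0+)=A$ and
$t'(0+)=\nu/2-\tanh(\ell/2)$. By concavity $\nu$ increases with $\ell$, and
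$\nu>2.03$ at $\ell=4$. So $t(\rho)>A$ for small $\rho$.

Fix any $\rho$ with $t=t(\rho)>A$, and put $\psi=V-t<0$. The map \eqref{6.1}
induces a proper holomorphic immersion into $N$ of the space of pairs
$(x,y)$ modulo the diagonal action of $\Gamma$. The preimage of $D_\psi$ is
$$
\Omega=\{g(d(x,y))+V(x,y)<t\}.
$$
Suppose $d(x,\gamma y)=\rho$ for some $\gamma\ne1$. Then
$d(x,y)\ge\ell-\rho$ and $V\ge\phi(\rho)$, so $(x,y)\notin\Omega$. Hence the
set
$$
\Omega_0=\{(x,y)\in\Omega:\ d(x,\gamma y)>\rho\ \text{ for all }\gamma\ne1\}
$$
is both open and closed in $\Omega$, and its image $\Sigma$ is a closed
hypersurface in $D_\psi$. The points of $\Omega_0$ over $\Delta$ are exactly
those with $x=y$, and $|v|>1$ when $x\ne y$. So (i)--(iii) hold, and every
positive number less than $t$ is strictly accessible. Thus $\tau\ge t(\rho)$.

For large $\ell$ take $\rho=2\ln\ell$. Then $\theta(\rho)=\pi/2-O(1/\ell)$,
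$\nu\ge2A/\pi$, $g(\rho)\le\rho$ and $g(\ell-\rho)\ge A-\rho$. This gives
$t(\rho)\ge2A-4\ln\ell-O(1)$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We cancel the leading error of \eqref{5.4} by changing the measure. Write
$K_k/E^k=1+\ve$ on $\Delta$, so that $\ve=O(e^{-Ak})$.

First we bound the derivatives of $\ve$. Let $\gamma\ne1$ be the translation
by $2b$ in a strip model. Its contribution to $\ve$ is $q^{-2k}$, where
$q=\cosh b-i\sinh b\,\tan\Im w$. On functions of $q$ the hyperbolic
Laplacian is $\pa_q(q^2-2q\cosh b+1)\pa_q$. Therefore
$$
\nabla^2q^{-m}=m(m-1)q^{-m}-2m^2\cosh b\;q^{-m-1}+m(m+1)q^{-m-2}.
$$
Since $|q|\ge\cosh b\ge1$, each application of $\nabla^2$ costs a factor at
most $4m^2$. During $k$ applications $m$ stays below $4k$. Summing over
$\gamma$, we obtain
$$
|(\nabla^2)^k\ve|\le C(64k^2)^ke^{-Ak}.
$$
Let $\ve_0$ be the projection of $\ve$ onto the eigenfunctions of
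$-\nabla^2$ with eigenvalues at most $256k^2$. The Sobolev inequality
$\sup|h|\le C(\|h\|_{L^2}+\|\nabla^2h\|_{L^2})$ gives
\begin{equation}
\sup|\ve-\ve_0|=O(k^2\,4^{-k}e^{-Ak}).
\label{6.2}
\end{equation}

The Berezin transform $\mathcal Bf(x)=c_k\int_{\wt X}|E(x,y)|^{2k}f(y)\,\om_0(y)$
multiplies an eigenfunction with eigenvalue $\lambda$ by
$$
\prod_{j\ge2k}\Big(1+\frac\lambda{j(j-1)}\Big)^{-1}\ge e^{-\lambda/(2k-1)};
$$
see \cite{Be}. So the real function $f=\mathcal B^{-1}\ve_0$ satisfies
$\|f\|:=\sup|f|=O(k^2e^{(128-A)k})$. This is exponentially small, because
$A>298$.

Take the scalar product $c_k\int(s,s')(1+f)\,\om_0$, whose measure is
positive. By the Neumann series its reproducing kernel is
$P_k=K_k+O(\|f\|)$ on $Y$, so the sequence is separating. On the diagonal,
$$
p_k(x)=1+\ve(x)-c_k\int_X|K_k(x,y)|^2f(y)\,\om_0(y)+O(\|f\|^2).
$$
Expand $|K_k|^2$ by \eqref{5.4} as a sum over $\gamma,\gamma'$. The terms
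with $\gamma=\gamma'$ give $\mathcal Bf=\ve_0$. For the other terms
$d(x,\gamma y)+d(x,\gamma'y)\ge\ell$. Since $g$ is convex and increasing,
their sum is $O(e^{-2kg(\ell/2)})$, and $2g(\ell/2)\ge A-3$. Thus
$$
p_k-1=\ve-\ve_0+O\big(k\|f\|e^{-(A-3)k}\big)+O(\|f\|^2)
=O\big(e^{-(A+1)k}\big),
$$
by \eqref{6.2} and $\ln4>1$. It remains to apply Lemma~\ref{pot}(b).
\end{proof}

{\bf Remark}. Three points are left open. We have no general formula for
$\tau_+$; by Example~\ref{conic} it is not given by \eqref{4.1}. The lower
bound of Corollary~\ref{KE} is proved for infinitely many levels, and only
in the flat case for all of them. Finally, we have not decided whether
$\tau=A$ on hyperbolic surfaces with $1<\ell<4$.

\begin{thebibliography}{99}

\bibitem{Be} F.~A.~Berezin, General concept of quantization,
Comm. Math. Phys. 40 (1975), 153--174.

\bibitem{Bm} R.~J.~Berman, Sharp asymptotics for Toeplitz determinants and
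convergence towards the Gaussian free field on Riemann surfaces,
Int. Math. Res. Not. (2012), 5031--5062.

\bibitem{BK} Z.~B\l ocki and S.~Ko\l odziej, On regularization of
plurisubharmonic functions on manifolds,
Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

\bibitem{Ca} E.~Calabi, Isometric imbedding of complex manifolds,
Ann. of Math. 58 (1953), 1--23.

\bibitem{CD} D.~Catlin and J.~D'Angelo, An isometric imbedding theorem for
holomorphic bundles, Math. Res. Lett. 6 (1999), 43--60.

\bibitem{Ch} L.~Charles, Analytic Berezin--Toeplitz operators,
Math. Z. 299 (2021); arXiv:1912.06819.

\bibitem{CLW} S.~Charpentier, N.~Levenberg and F.~Wielonsky, Weighted
holomorphic polynomial approximation, arXiv:2401.11955.

\bibitem{De} A.~Deleporte, Toeplitz operators with analytic symbols,
J. Geom. Anal. 31 (2021); arXiv:1812.07202.

\bibitem{Dm} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\opa$
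d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{Do} S.~K.~Donaldson, Some numerical results in complex differential
geometry, arXiv:math/0512625.

\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson, On boundaries of complex
analytic varieties, I, Ann. of Math. 102 (1975), 223--290.

\bibitem{HN} M.~Headrick and A.~Nassar, Energy functionals for Calabi--Yau
metrics, arXiv:0908.2635.

\bibitem{Hu} D.~Hulin, K\"ahler--Einstein metrics and projective embeddings,
J. Geom. Anal. 10 (2000), 525--528.

\bibitem{K} M.~V.~Karasev, Quantum surfaces, special functions, and the
tunneling effect, Lett. Math. Phys. 56 (2001), 229--269.

\bibitem{KN} M.~V.~Karasev and E.~M.~Novikova, Coherent transforms and
irreducible representations corresponding to complex structures on a
cylinder and on a torus, arXiv:math/0110164.

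\bibitem{Le} N.~Levenberg, Approximation in $\bC^N$, arXiv:math/0611249.

\bibitem{RSV} O.~Rouby, J.~Sj\"ostrand and S.~V\~u Ng\d{o}c, Analytic
Bergman operators in the semiclassical limit, Duke Math. J. 169 (2020).

\bibitem{S1} J.~Sun, On the Bergman kernel of complex hyperbolic manifolds,
arXiv:2511.16240.

\bibitem{S2} J.~Sun, On the Bergman kernel of polarized abelian varieties,
arXiv:2511.19003.

\bibitem{T} G.~Tian, On a set of polarized K\"ahler metrics on algebraic
manifolds, J. Differential Geom. 32 (1990), 99--130.

\end{thebibliography}

\end{document}
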